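\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\rHF}{\mathrm{rHF}}
\newcommand{\TF}{\mathrm{TF}}
\newcommand{\Mu}{\mathrm{M}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The M\"uller energy of heavy atoms beyond the\\ Dirac--Schwinger order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the M\"uller and Hartree--Fock energies of a neutral atom
of large atomic number $Z$ satisfy
$$cZ\log Z\le E_\HF(Z)-E_\Mu(Z)\le CZ^{11/9}.$$
The previous upper bound had the exponent $\frac53-\frac1{140}$. Along a
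sequence of positive ions with electron number comparable to $Z$, we show
that the difference has the exact order $Z\log Z$.
\end{abstract}

\section{Introduction}

\subsection{Quantum mechanics}

An atom with $N$ electrons and nuclear charge $Z$ is described by
$$\sum_{n=1}^N\Big(-\Delta_n-\frac Z{|x_n|}\Big)
+\sum_{m<n}\frac1{|x_m-x_n|}
\qquad\text{on }\bigwedge_{n=1}^N\big(L^2(\R^3)\otimes\mathbb C^2\big).$$
We denote the bottom of its spectrum by $E_\mathrm S(N,Z)$. For this and
all other energies, a single argument means $N=Z$.

\subsection{Functionals of the one-particle density matrix}

Let $\cI$ be the set of operators $0\le\gamma\le1$ on
$L^2(\R^3)\otimes\mathbb C^2$ with $\tr(1-\Delta)\gamma<\infty$, and let
$\cI_N$ be the subset where $\tr\gamma\le N$. The density of $\gamma$ is
$\rho_\gamma$. With spin sums understood, put
$$D[\rho]=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,\rd x\,\rd y,\qquad
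X(A,B)=\frac12\iint\frac{\overline{A(x,y)}B(x,y)}{|x-y|}\,\rd x\,\rd y,$$
and $X[A]=X(A,A)$. The reduced Hartree--Fock, Hartree--Fock and M\"uller
\cite{Muller} functionals are
\begin{gather*}
\cE_\rHF(\gamma)=\tr(-\Delta-Z/|x|)\gamma+D[\rho_\gamma],\\
\cE_\HF(\gamma)=\cE_\rHF(\gamma)-X[\gamma],\qquad
\cE_\Mu(\gamma)=\cE_\rHF(\gamma)-X[\gamma^{1/2}].
\end{gather*}
Their infima over $\cI_N$ are $E_\rHF(N,Z)\ge E_\HF(N,Z)\ge E_\Mu(N,Z)$.

For integer $N\le Z$, the Hartree--Fock infimum is attained by a
projection of rank $N$ (Lieb \cite{LiebV}, Lieb and Simon \cite{LS}). In
particular $E_\mathrm S\le E_\HF$. Bach \cite{Bach92,Bach93} proved that
$E_\HF(Z)-E_\mathrm S(Z)=o(Z^{5/3})$. Frank, Lieb, Seiringer and Siedentop
\cite{FLSS} showed that M\"uller minimizers exist for $N\le Z$, and
conjectured that $E_\Mu\le E_\mathrm S$. Siedentop \cite{S09} then obtained
$$0\le E_\HF(Z)-E_\Mu(Z)\le CZ^{\frac53-\frac1{140}}.$$
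To our knowledge this is still the best estimate for atoms; see
\cite{S26a,S26b} for recent accounts. More is known for the homogeneous
gas. There Siedentop \cite{S26b} recently proved that the M\"uller energy
per particle lies below that of the filled Fermi sea by
$\frac3{4\pi^2}\log k+O(1)$ Hartree, where $k$ is the Fermi momentum. Since
$k$ is of order $Z^{2/3}$ in an atom, this suggests that $E_\HF-E_\Mu$ has
the order $Z\log Z$. Our results are as follows.

\begin{theorem}\label{t1}
There are $c,C>0$ such that for all sufficiently large integers $Z$
$$E_\Mu(Z)+cZ\log Z\le E_\HF(Z)\le E_\Mu(Z)+CZ^{11/9}.$$
\end{theorem}

\begin{theorem}\label{t2}
Let $0<\kappa\le1$. There is $c_\kappa>0$ such that, for large $Z$ and all
integers $N\in[\kappa Z,Z]$,
$$E_\HF(N,Z)-E_\Mu(N,Z)\ge c_\kappa Z\log Z.$$
If $\kappa$ is smaller than an absolute constant $\kappa_0>0$, then for
every large $Z$ there is an integer $N\in[\kappa Z,2\kappa Z]$ with
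$$E_\HF(N,Z)-E_\Mu(N,Z)\le C_\kappa Z\log Z.$$
\end{theorem}

Thus $Z\log Z$ is the optimal order for a lower bound valid for all
$N\in[\kappa Z,Z]$, when $\kappa$ is small. We expect it to be the true
order for neutral atoms as well, but we have not proved this. The obstacle
is that many shells could accumulate at the Fermi level. Counting them is a
problem on lattice points near a curve, and our exponent
$\frac{11}9=1+\frac13\cdot\frac23$ comes from the classical exponent
$\frac23$ for that problem \cite{Jarnik,Huxley}.

Theorem \ref{t1} implies $E_\Mu(Z)\ge E_\mathrm S(Z)-CZ^{11/9}$. If the
conjecture $E_\Mu\le E_\mathrm S$ is true, it also bounds the quantum
correlation energy by $CZ^{11/9}$. The upper bounds in both theorems carry
over to every functional between $\cE_\Mu$ and $\cE_\HF$. Examples are the
power functionals of Sharma et al.\ \cite{Sharma} and the functional of
Cs\'anyi and Arias (see \cite{S26a}).

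As in Bach \cite{Bach92}, Graf and Solovej \cite{GS} and Siedentop
\cite{S09}, we control the energy by the distance of $\gamma$ from a
projection. The use of Hardy's inequality for the exchange term is taken
from \cite{S09}. We compare $\gamma^{1/2}$ with the Fermi sea of the
\emph{self-consistent} reduced Hartree--Fock operator, so that no
semiclassical error enters the energy directly. What remains is to count
the states of this operator near its Fermi level. For neutral atoms we do
this by Bohr--Sommerfeld quantization and the aperiodicity theorem of
Fefferman and Seco \cite{FS93}. The link between shell effects and lattice
points goes back to Englert and Schwinger \cite{ES} and to C\'ordoba,
Fefferman and Seco \cite{CFS}. For ions we average over the Fermi level, in
the spirit of a Wegner estimate. The occupation numbers of our trial state
have the same profile as in the homogeneous gas \cite{S26b}.

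\section{Simple bounds for the reduced Hartree--Fock ground state}
\label{s2}

We write $p=-\ri\nabla$, $r=|x|$ and $L=Z^{1/3}$. The indicator of
$\{r<s\}$ is $\one_s$, and the Hilbert--Schmidt norm is $\|\cdot\|_2$.
Throughout, $Z$ is large and $\kappa Z\le N\le Z$. Positive constants $c,C$
depend at most on $\kappa$, and $f\asymp g$ means $cg\le f\le Cg$.

Let $K_A$ have the kernel $A(x,y)/|x-y|$, so that $2X(A,B)=\tr K_A^*B$.
Hardy's inequality gives
\begin{equation}\label{hardy}
\|K_A\|_2\le2\|pA\|_2,\qquad X[A]\le\|pA\|_2\|A\|_2 .
\end{equation}
By the Fourier transform and by the formula of Fefferman and de la Llave
\cite{FdL},
\begin{equation}\label{rep}
K_A=\frac1{2\pi^2}\int e^{-\ri kx}Ae^{\ri kx}\frac{\rd k}{k^2}
=\frac1\pi\int_0^\infty\frac{\rd a}{a^5}\int\rd z\,
\one_{B(z,a)}A\one_{B(z,a)} .
\end{equation}
Hence $X(A,B)\ge0$ for $A,B\ge0$, and $X[A]\le X[B]$ for $0\le A\le B$.

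\begin{lemma}\label{apriori}
If $\gamma\in\cI_Z$ and $\cE_\Mu(\gamma)\le0$, then
$$\tr p^2\gamma+\int\rho_\gamma^{5/3}\le CZ^{7/3},\qquad
X[\gamma^{1/2}]\le CZ^{5/3},\qquad \rho_\gamma*r^{-1}\le CZ^{4/3}.$$
\end{lemma}
\begin{proof}
By \eqref{hardy}, $X[\gamma^{1/2}]\le(Z\tr p^2\gamma)^{1/2}$. Summing
hydrogen levels gives $\tr(p^2/2-Z/r)\gamma\ge-CZ^{7/3}$. This bounds
$\tr p^2\gamma$ and $X[\gamma^{1/2}]$. The rest follows from the
Lieb--Thirring and H\"older inequalities.
\end{proof}

We recall the following facts (Solovej \cite{Solovej}). The functional
$\cE_\rHF$ has a minimizer $\gamma_0$ on $\cI_N$. It has trace $N$, and its
density $\rho_0$ is unique and radial. With
$$\phi=Z/r-\rho_0*r^{-1},\qquad H=-\Delta-\phi,$$
there is a Fermi level $\mu\le0$ such that
$\one(H<\mu)\le\gamma_0\le\one(H\le\mu)$. We put
$$h=H-\mu,\qquad P=\one(h<0),\qquad W(\gamma)=\tr h(\gamma-P)\ge0 .$$
For $\gamma\in\cI_N$ we then have
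\begin{equation}\label{expand}
\cE_\rHF(\gamma)-E_\rHF(N,Z)
=W(\gamma)+D[\rho_\gamma-\rho_0]+|\mu|(N-\tr\gamma).
\end{equation}
By Newton's theorem, $\phi$ is nonnegative and decreasing, and
$(r\phi)'=-\int_{|y|>r}\rho_0(y)|y|^{-1}\rd y$. Lemma \ref{apriori} and
$H\ge-\Delta-Z/r$ therefore give
\begin{equation}\label{newton}
0\le Z/r-\phi\le CZ^{4/3},\qquad |(r\phi)'|\le CZ^{4/3},\qquad
|\mu|\le CZ^{4/3}.
\end{equation}

\begin{lemma}\label{density}
Let $v=(Z/r+r^{-2})^{1/2}$. Then
$\rho_0(x)\le C(\phi(r/2)+r^{-2})^{3/2}$ and $K_P\le Cv$.
\end{lemma}
\begin{proof}
We have $\rho_0(x)\le2\sup|f(x)|^2$, the supremum being over normalized
scalar $f$ in the range of $\one(H\le0)$. We add a variable, a device
familiar from \cite{JL}. The function $F(\cdot,s)=\cos(s\sqrt{-H})f$ solves
$(\partial_s^2+\Delta+\phi)F=0$ and satisfies $\|F(\cdot,s)\|\le1$. Consider
the four-dimensional ball about $(x,0)$ of radius
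$a=\frac12(\phi(r/2)+r^{-2})^{-1/2}$. There $a^2\phi\le1$, so the interior
estimate gives $|f(x)|^2\le Ca^{-4}\int|F|^2\le Ca^{-3}$.

Next, $\one_BP\one_B\le\min(1,\int_B\rho_0)\one_B$ for every ball $B$. By
\eqref{rep}, $K_P$ is bounded above by the multiplication operator
$$C\int_0^\infty\min\Big(1,\int_{B(x,2a)}\rho_0\Big)\frac{\rd a}{a^2}.$$
For $a\le1/(4v(x))$ the inner integral is at most $Ca^3v(x)^3$. For larger
$a$ we use the bound $1$.
\end{proof}

\begin{lemma}\label{virial}
We have $p^2\le CZ^{2/3}(|h|+Z^{2/3})$. If $1/L\le R\le\infty$ and $\Pi$ is
the spectral projection of $h$ for a Borel subset of $[-Z^{4/3},Z^{4/3}]$,
then
$$\|\one_{2R}\,p\Pi\|_2^2+\|\one_{2R}\,v\Pi\|_2^2
\le CZ^{4/3}\|\one_{4R}\Pi\|_2^2 .$$
\end{lemma}
\begin{proof}
Let $|\lambda|\le CZ^{4/3}$ and $f\in H^2$. We claim that
\begin{equation}\label{vir}
\|\one_{2R}\,pf\|^2+\|\one_{2R}\,vf\|^2\le
CZ^{4/3}\|\one_{4R}f\|^2+CZ^{-2/3}\|\one_{4R}(H-\lambda)f\|^2 .
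\end{equation}
The part of the left side coming from $r\ge1/L$ is bounded using
\begin{equation}\label{cacc}
\|p\theta f\|^2=\operatorname{Re}\langle\theta^2f,(H-\lambda)f\rangle
+\int\big(\theta^2(\phi+\lambda)+|\nabla\theta|^2\big)|f|^2
\end{equation}
with a cutoff $\theta$ supported in $\{1/(2L)\le r\le4R\}$. For the
remaining part let $F=\psi f$, where $\psi=1$ for $r\le1/L$, $\psi=0$ for
$r\ge2/L$, and $|\nabla^j\psi|\le CL^j$. Integration by parts gives
$$2\operatorname{Re}\langle(H-\lambda)F,x\cdot\nabla F+F\rangle
=\|pF\|^2+\int\big((r\phi)'+\lambda\big)|F|^2 .$$
By \eqref{newton} and Hardy's inequality,
$\|pF\|^2\le C\|r(H-\lambda)F\|^2+CZ^{4/3}\|F\|^2$. The same bound holds for
$\|vF\|^2$, because
$\int\phi|F|^2=\|pF\|^2-\lambda\|F\|^2-\langle F,(H-\lambda)F\rangle$.
The commutator $[H,\psi]f$ is supported in $\{1/L\le r\le2/L\}$, where
$\nabla f$ has already been estimated. This proves \eqref{vir}.

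If the Borel set lies in an interval of length $Z$, we sum \eqref{vir} over
an orthonormal basis of the range of $\Pi$, with $\lambda-\mu$ in that
interval. The general case follows by additivity. Finally, \eqref{vir} with
$R=\infty$ and $\lambda=\mu$ gives the first claim on the subspace
$|h|\le Z^{4/3}$. On its complement we use $p^2\le2|h|+CZ^2$.
\end{proof}

\section{Number of states near the Fermi level}\label{s3}

In this section we estimate
$$n_R(E)=\big\|\one_{4R}\,\one(|h|\le E)\big\|_2^2 .$$
We fix radial cutoffs with $\chi^2+\eta^2=1$, $\chi=1$ for $r\le R$,
$\chi=0$ for $r\ge2R$, and $|\nabla\chi|+|\nabla\eta|\le C/R$. For
$R=\infty$ we take $\chi=1$. In Sections \ref{s31}--\ref{s34} the atom is
neutral and
$$R=Z^{-6/25},\qquad m=Z^{27/100}.$$

\subsection{Comparison with Thomas--Fermi theory}\label{s31}

Let $\rho_\TF$ and $\phi_\TF$ be the Thomas--Fermi density and potential of
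the neutral atom. We use the variable $t=\log r$, with a dot for
$\partial_t$, and put
$$u_\TF=r^2\phi_\TF,\qquad u_\lambda=r^2(\phi+\lambda).$$
We need three known facts.
\begin{enumerate}
\item[(F1)] (See \cite{LiebTF,FS93}.) One has $u_\TF(t)=L^2U(t+\log L)$ with
a fixed smooth function $U\asymp\min(e^t,e^{-2t})$ satisfying
$|\dot U|+|\ddot U|\le CU$. The only critical point of $U$ is a
nondegenerate maximum, and $|\dot U|\asymp U$ away from it. Also
$\rho_\TF=c\phi_\TF^{3/2}$ and $\int\rho_\TF=Z$. We denote the maximum of
$u_\TF$ by $\nu_c^2=u_\TF(t_0)$.
\item[(F2)] (Fefferman and Seco \cite{FS93}.) On $(0,\max U^{1/2})$, the
second derivative of $\Omega\mapsto\int(U-\Omega^2)_+^{1/2}\rd t$ is bounded
above by a negative constant. Thus
$S_\TF(\nu)=\int(u_\TF-\nu^2)_+^{1/2}\rd t$ satisfies $S_\TF''\le-c/L$ on
$(0,\nu_c)$.
\item[(F3)] (Fefferman and Seco \cite{FS94,FS96}, Bach \cite{Bach93}; see
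also Ivrii \cite{Ivrii}.) Let $\Sigma$ be the sum of the negative
eigenvalues of $-\Delta-\phi_\TF$. Both $\Sigma-D[\rho_\TF]$ and $E_\HF(Z)$
equal $E_\TF(Z)+Z^2/4+O(Z^{5/3})$, where $E_\TF$ is the Thomas--Fermi
energy.
\end{enumerate}

\begin{lemma}\label{tf}
If $\gamma\in\cI_Z$ and $\cE_\Mu(\gamma)\le E_\rHF(Z)$, then
$X[\eta\gamma^{1/2}]\le CR^{-5}$. Moreover $|\mu|\le CR^{-4}$. With
$\epsilon(r)=L^{-1}\max(1,Lr)^{7/2}$, the function $e=r^2(\phi-\phi_\TF)$
satisfies
\begin{equation}\label{close}
|e|\le C\epsilon u_\TF,\qquad|\dot e|\le C\epsilon^{2/3}u_\TF,\qquad
|\ddot e|\le Cu_\TF
\end{equation}
for $(10Z)^{-1}\le r\le20R$. The first bound holds for all $r$.
\end{lemma}
\begin{proof}
We have $E_\rHF(Z)\ge\Sigma-D[\rho_\TF]+D[\rho_0-\rho_\TF]$. Lemma
\ref{apriori} gives $E_\rHF(Z)\le E_\HF(Z)+CZ^{5/3}$. By (F3), therefore,
$$\frac1{8\pi}\int|\nabla(\phi-\phi_\TF)|^2=D[\rho_0-\rho_\TF]\le CZ^{5/3}.$$
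Since the potentials are radial, both $|e(t)|$ and
$\|\dot e\|_{L^2(t-1,t+1)}$ are at most
$CL^{5/2}r^{3/2}\le C\epsilon u_\TF$. As $\epsilon(R)=Z^{-1/150}$, we get
$\phi\asymp\phi_\TF$ for $r\le100R$. Lemma \ref{density} now yields
$$\ddot e-3\dot e+2e=4\pi r^4(\rho_0-\rho_\TF)=O(u_\TF)$$
for $(100Z)^{-1}\le r\le100R$. This gives the bound on $\ddot e$. The bound
on $\dot e$ follows from the inequality
$\|g\|_{L^\infty}\le C\|g\|_{L^2}+C\|g\|_{L^2}^{2/3}\|\dot g\|_{L^\infty}^{1/3}$
on unit intervals.

By \eqref{expand} and Lemma \ref{apriori},
$W(\gamma)+D[\rho_\gamma-\rho_0]\le CZ^{5/3}$. Testing
$\rho_\gamma-\rho_\TF$ against a cutoff on the scale $R$ therefore produces
an error $O(R^{1/2}Z^{5/6})=o(R^{-3})$. Hence
$$\int_{r>R}\rho_\gamma\le CR^{-3},\qquad\int\eta^2\rho_0\ge cR^{-3}.$$
The IMS formula and $\tr h\chi\gamma\chi\ge\tr hP$ give
$\tr h\eta\gamma\eta\le W(\gamma)+CR^{-5}$. Consequently
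$$\|p\eta\gamma^{1/2}\|_2^2+|\mu|\int\eta^2\rho_\gamma
\le CZ^{5/3}+CR^{-5}+C\phi(R)R^{-3}\le CR^{-7}.$$
Now \eqref{hardy} bounds $X[\eta\gamma^{1/2}]$, and the choice
$\gamma=\gamma_0$ bounds $|\mu|$.
\end{proof}

\subsection{A local bound in each channel}

We label the angular momentum channels by $\nu=\ell+\frac12$. Including
spin, channel $\nu$ has multiplicity $4\nu$. A reduced radial function
$f=r^{1/2}y(t)$ satisfies
\begin{equation}\label{langer}
(H-\lambda)f=-r^{-3/2}(\ddot y+qy),\qquad q=u_\lambda-\nu^2 .
\end{equation}

\begin{lemma}\label{local}
Let $r=e^t$ and $M\ge2$, and suppose that
$|u_\lambda|+|\dot u_\lambda|\le M^2$ on $[t-1,t+1]$. Let $\varrho_\nu$ be
the density of the part of $\one(|H-\lambda|\le M/r^2)$ in channel $\nu$.
Then
$$r^3\varrho_\nu(r)\le\frac{C\nu M^2}{|q(t)|+M^{4/3}}\quad(\nu\le2M),\qquad
r^3\varrho_\nu(r)\le\frac{CM^2}{\nu^2}\quad(\nu>2M).$$
In particular, $r^3\sum_\nu\varrho_\nu(r)\le CM^2\log M$.
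\end{lemma}
\begin{proof}
For a normalized $f$ in the spectral subspace let $Y=ry$, with $r$ fixed,
and let $G=\ddot Y+qY$. Then $r^3\varrho_\nu(r)=\pi^{-1}\nu\sup_f|Y(t)|^2$.
In $L^2(t-1,t+1)$ we have $\|Y\|\le C$ and $\|G\|\le CM$. Put
$$k^2=|q(t)|+M^{4/3},\qquad a=\min(1,k^2/(4M^2)),\qquad J=[t-a,t+a].$$
Then $ka\ge1/4$, and $|q-q(t)|\le k^2/4$ on $J$. Also
$\|\ddot Y\|_{L^2(J)}\le Ck^2$, and so $\|\dot Y\|_{L^2(J)}\le Ck$ by
interpolation.

If $|q(t)|\le M^{4/3}$, then $a\asymp1/k$, and Sobolev's inequality gives
$|Y(t)|^2\le Ck\le CM^2/k^2$.

If $q(t)>M^{4/3}$, then $q\asymp k^2$ on $J$. The function
$A=(|Y|^2+|\dot Y|^2/q)^{1/2}$ satisfies $|\dot A|\le CA/a+C|G|/k$ and
$\int_JA^2\le C$. By Gronwall's lemma,
$|Y(t)|^2\le C/a+CaM^2/k^2\le CM^2/k^2$.

If $q(t)<-M^{4/3}$, then $\partial_t^2|Y|\ge k^2|Y|/4-|G|$ on $J$. We apply
the maximum principle on $[t-s,t+s]$ and average over $s\in[a/2,a]$. This
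gives $|Y(t)|^2\le Ca^{-1}e^{-ka/2}+CM^2k^{-3}$. The right side is at most
$CM^2/k^2$ for $\nu\le2M$, and at most $CM^2/\nu^3$ for $\nu>2M$.

The sum over $\nu\le2M$ is estimated by comparison with an integral in
$\nu^2$, whose consecutive values differ by at most $CM$.
\end{proof}

\subsection{Bohr--Sommerfeld quantization}

We only have bounds on two derivatives of $\phi$. We therefore give a
version of Langer's argument for potentials of class $C^{1,1}$.

\begin{lemma}\label{turning}
Let $Q\in C^{1,1}([-1,1])$ satisfy $Q(0)=0$, $c\le Q'\le C$ and
$|Q''|\le C$. Let $y\ne0$ be a real solution of $y''+\Lambda^2Qy=0$ with
$y(-1)y'(-1)\ge0$. Then, for large $\Lambda$,
$$\arg\big(y'+\ri\Lambda Q^{1/2}y\big)(1)
=\Lambda\int_0^1Q^{1/2}+\frac\pi4+O(\Lambda^{-2/3})\pmod\pi .$$
\end{lemma}
\begin{proof}
Put $a=\Lambda^{-2/3}$ and $g=Q/s$. Then $g\asymp1$, $|g'|\le C$ and
$|g''|\le C/|s|$. Using a cutoff, choose $\tilde g$ equal to $g(0)$ for
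$|s|\le a$ and to $g$ for $|s|\ge2a$, with $\tilde g\asymp1$,
$|\tilde g'|\le C$ and $|\tilde g''|\le C/(a+|s|)$. The function
$$G(s)=\frac32\int_0^1\big(\sigma\tilde g(\sigma s)\big)^{1/2}\rd\sigma$$
obeys the same three bounds. For $\zeta=sG^{2/3}$ we have
$\zeta\zeta'^2=s\tilde g$ and $\zeta'=\tilde g^{1/2}G^{-1/3}$. Hence
$\zeta'\asymp1$, $|\zeta''|\le C$ and $|\zeta'''|\le C/(a+|s|)$.

The substitution $y=\zeta'^{-1/2}w(z)$, $z=\zeta/a$, leads to
$w''+(z+B)w=0$, where
$$B=\frac{s(g-\tilde g)}{a\zeta'^2}+a^2\zeta'^{-3/2}(\zeta'^{-1/2})''
=O\Big(\frac a{1+|z|}\Big).$$
Thus $\int|B|(1+|z|)^{-1/2}\rd z\le Ca$. The Volterra equation for
perturbations of Airy's equation \cite[Chapter 11, \S3]{Olver} gives
solutions $w_1,w_2$ approximating $\mathrm{Ai}(-z)$ and $\mathrm{Bi}(-z)$.
The errors, also for the first derivatives, are $O(a)$ relative to the
envelopes of these functions.

At $s=-1$, the logarithmic derivatives of $w_1$ and $w_2$ are
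$\pm|z|^{1/2}(1+o(1))$, and $|w_1/w_2|\le Ce^{-c\Lambda}$. The sign
condition on $y$ therefore makes $w$ a multiple of
$w_1+O(e^{-c\Lambda})w_2$. At $s=1$, the asymptotics of $\mathrm{Ai}$ give
the angle $\frac23z^{3/2}+\frac\pi4+O(a)$. Finally,
$\frac23z^{3/2}=\Lambda\int_0^1Q^{1/2}+O(\Lambda a^{5/2})$ at $s=1$, and
$\Lambda a^{5/2}=a$.
\end{proof}

Let $h_D$ be the Dirichlet realization of $h$ in the ball of radius $8R$,
and let
$$S(\nu,\lambda)=\int_{-\infty}^{\log8R}(u_\lambda-\nu^2)_+^{1/2}\,\rd t .$$

\begin{lemma}\label{bs}
Let $m<\nu\le\nu_c-L^{1/3}$, $b=(1-\nu/\nu_c)^{1/2}$ and $0\le E\le Z$. The
radial part of $h_D$ in channel $\nu$ has at most $C(1+E\nu^{-3})$
eigenvalues in $[-E,E]$. It has none unless
\begin{equation}\label{res}
\dist\big(S(\nu,\mu)/\pi-\tfrac12,\Zz\big)
\le C\big(E\nu^{-3}+(\nu b^2)^{-2/3}\big).
\end{equation}
Moreover, for all real $\nu$ in this range, $|S_\TF'(\nu)|\le C$ and
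\begin{equation}\label{slope}
|\partial_\nu S(\nu,\mu)-S_\TF'(\nu)|\le CL^{-2/3}(L/\nu)^{7/3}b^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
\emph{The shape of $q$.} By (F1), there is $c_0>0$ such that
$q=q_\TF:=u_\TF-\nu^2$ has the following properties. It has exactly two
zeros $t_-<t_0<t_+$, at distance at least $2c_0b$ from $t_0$. If $d$ denotes
the distance to the zeros, then
\begin{equation}\label{shape}
\begin{aligned}
&|\dot q|\asymp\nu^2b,\quad|\ddot q|\le C\nu^2&&\text{where }d\le c_0b,\\
&q\asymp u_\TF\,b\min(b,d),\quad|\dot q|\le Cbu_\TF,\quad
|\ddot q|\le Cu_\TF&&\text{on }[t_-,t_+],\\
&{-q}\ge c\nu^2b\min(b,d)&&\text{outside }[t_-,t_+].
\end{aligned}
\end{equation}
Also $\int_{t_-}^{t_+}u_\TF^{-1/2}\le Cb/\nu$ and $e^{t_+}\asymp1/\nu$.

Now let $|\lambda-\mu|\le Z$, so that $|\lambda|\le2Z$. For $r\le c\nu^2/Z$
and for $C/\nu\le r\le8R$ we have $u_\lambda\le\nu^2/2$; here we use
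$ZR^2=o(m^2)$. In between, Lemma \ref{tf} shows that $u_\lambda-u_\TF$
satisfies the bounds \eqref{close} with the constant $\epsilon=Z/\nu^4$.
This constant is $o(1)$ and at most $Cb^3$. Hence $\epsilon=o(b^2)$ and
$\epsilon^{2/3}=o(b)$. After decreasing $c_0$, all the above properties
therefore hold for $q=u_\lambda-\nu^2$ on $t\le\log8R$. In both cases they
imply $\nu\int_{t_-}^{t_+}q^{-1/2}\asymp1$. This gives $|S_\TF'|\le C$ and
\begin{equation}\label{period}
\partial_\lambda S=\frac12\int_{t_-}^{t_+}r^2q^{-1/2}\,\rd t\asymp\nu^{-3}.
\end{equation}

\emph{Quantization.} Let $y_-$ and $y_+$ solve $\ddot y+qy=0$, with $y_-$
decaying at $-\infty$ and $y_+$ vanishing at $\log8R$. Then
$y_-\dot y_-\ge0$ for $t\le t_-$, and $y_+\dot y_+\le0$ for $t\ge t_+$.
After rescaling, Lemma \ref{turning} applies on the $c_0b$-neighbourhoods
of $t_\pm$, with $\Lambda=\nu b^2\ge cL^{1/3}$. Between these
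neighbourhoods, the angles $\vartheta_\pm=\arg(\dot y_\pm+\ri q^{1/2}y_\pm)$
satisfy
$$\dot\vartheta=q^{1/2}+\frac{\dot q}{4q}\sin2\vartheta .$$
We write $1=q^{-1/2}(\dot\vartheta-\frac{\dot q}{4q}\sin2\vartheta)$ in the
last term and integrate by parts. By \eqref{shape}, its integral is at most
$$C\sup|\dot q|q^{-3/2}+C\int\big(|\ddot q|q^{-3/2}+\dot q^2q^{-5/2}\big)
\le C/\Lambda .$$
Thus
$$\vartheta_-(t_0)-\vartheta_+(t_0)
=S(\nu,\lambda)+\frac\pi2+O(\Lambda^{-2/3})\pmod\pi .$$
Choose the angles continuously in $\lambda$. The multiple of $\pi$ in this
formula is then independent of $\lambda$. The left side lies in $\pi\Zz$
exactly when $\lambda-\mu$ is an eigenvalue. By Sturm's oscillation theorem,
different eigenvalues give different multiples of $\pi$. With
\eqref{period}, the first two assertions follow.

\emph{The slope.} Let $\lambda=\mu$. Since $|\mu|\le CR^{-4}\le
Z^{5/6}m^{1/2}$, the bounds \eqref{close} hold for $u_\mu-u_\TF$ in the
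region $c\nu^2/Z\le r\le C/\nu$ with the better constant
$\epsilon=L^{-1}(L/\nu)^{7/2}\le Cb^3$. The zeros of $q$ and $q_\TF$ differ
by $O(\epsilon/b)$. Let $\tau$ be the increasing affine map that takes the
zeros of $q_\TF$ to those of $q$. Between the zeros,
$\tau(t)-t=O(\epsilon/b)$ and $\dot\tau=1+O(\epsilon/b^2)$. The function
$q\circ\tau-q_\TF$ vanishes at both zeros. It is $O(\epsilon u_\TF)$, and
its derivative is $O(\epsilon^{2/3}u_\TF)$. By \eqref{shape},
$$q\circ\tau=\big(1+O(\epsilon^{2/3}/b)\big)q_\TF .$$
Substituting this into $\partial_\nu S=-\nu\int q^{-1/2}$ proves
\eqref{slope}.
\end{proof}

\subsection{Counting the resonant shells}\label{s34}

The next lemma is the classical count of consecutive lattice points near a
convex curve (compare \cite{Jarnik,Huxley}), allowing an error in the slope.

\begin{lemma}\label{lattice}
Let $f\in C^1(I)$ and $g\in C^2(I)$ on an interval $I$, with $|g'|\le C$,
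$g''\le-c/L$ and $|f'-g'|\le\beta\le1$. For $d_0\ge1$, the number of
$\nu\in I\cap(\Zz+\frac12)$ with $\dist(f(\nu),\Zz)\le\delta$ is at most
$$C\big(|I|/d_0+d_0^2+L\beta d_0+L\delta\log(2d_0)\big).$$
\end{lemma}
\begin{proof}
We may assume $\delta\le1$. We count the gaps between consecutive such
points. At most $|I|/d_0$ gaps are longer than $d_0$. Across a gap of length
$d\le d_0$, the increment of $f$ is within $2\delta$ of an integer $a$ with
$|a|\le Cd$. So the gap contains a point at which
$|g'-a/d|\le2\delta/d+\beta$. For fixed $a$ and $d$, these points lie in an
interval of length $CL(\delta/d+\beta)$. This interval meets at most
$2+CL(\delta/d+\beta)/d$ gaps of length $d$. Now sum over $a$ and $d$.
\end{proof}

\begin{lemma}\label{count}
For the neutral atom and $0\le E\le Z^{10/9}$,
$$n_R(E)\le C\big(Z^{5/9}+Z^{-1/8}E\big).$$
\end{lemma}
\begin{proof}
Let $\Pi=\one(|h|\le E)$. Hardy's inequality gives
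$\|(p^2+Z^2)\Pi\|\le CZ^2$. Hence $\|\one_{1/Z}\Pi\|_2^2\le C$, and the ball
$r<1/Z$ is negligible.

\emph{Step 1: wide windows.} For $1/Z\le r\le4R$ and $|\lambda-\mu|\le E$,
Lemma \ref{tf} allows us to take $M^2=C(u_\TF+r^2E)$ in Lemma \ref{local}.
We cover $[-E,E]$ by $C(1+Er^2/M)$ windows of width $M/r^2$. This gives
\begin{align*}
n_R(E)&\le C+C\log Z\int_{-\log Z}^{\log4R}(M^2+Er^2M)\,\rd t\\
&\le C\big(Z^{2/3}+ER+E^{3/2}R^3\big)\log Z .
\end{align*}
For $Z^{4/5}\le E\le Z^{10/9}$ the right side is at most
$CEZ^{-2/15}\log Z$, which suffices. It remains to prove
\begin{equation}\label{goal}
n_R(E)\le C\big(Z^{5/9}+Z^{-1/5}E\big)
\qquad\text{for }Z^{3/4}\le E\le Z^{4/5}.
\end{equation}
Smaller $E$ are then covered by monotonicity.

\emph{Step 2: the channels $\nu\le m$.} Now $M^2\asymp u_\TF$. For each
window of Step 1 we have
$$r^3\sum_{\nu\le m}\varrho_\nu\le C\min(m^2,M^2)\log Z .$$
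For $M\le Cm$ this is the last assertion of Lemma \ref{local}. For larger
$M$ we have $r\le C/m$, hence $r^2|\lambda|=o(u_\TF)$ and $q\ge cM^2$, so
that $r^3\varrho_\nu\le C\nu$. These channels thus contribute at most
$Cm^2\log^2Z+CER\log Z$, in agreement with \eqref{goal}.

\emph{Step 3: passing to $h_D$.} Let $\xi_j$ be the eigenvalues of $h_D$ in
the channels $\nu>m$, with multiplicity. Let $n_D(E')$ be the number of $j$
with $|\xi_j|\le E'$. Take a radial cutoff $\psi$ on the scale $R$, equal to
$1$ for $r\le4R$ and supported in $r<8R$. By \eqref{cacc} and $E\ge R^{-3}$,
$$\|(h_D+\ri E)\psi\Pi\|\le CE+CR^{-1}(R^{-4}+E)^{1/2}\le CE .$$
So the channels $\nu>m$ contribute at most $CE^2\sum_j(\xi_j^2+E^2)^{-1}$ to
$n_R(E)$. In Step 4 we show that
\begin{equation}\label{nD}
n_D(E')\le C\big(Z^{5/9}+Z^{-1/5}E'\big)\qquad\text{for }E'\le Z.
\end{equation}
For $E'\ge Z$, the Cwikel--Lieb--Rozenblum inequality gives
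$n_D(E')\le C(Z+R^3E'^{3/2})$. Summing over dyadic $E'$, we bound the
contribution by $C(Z^{5/9}+Z^{-1/5}E+E^2/Z)$. This proves \eqref{goal}.

\emph{Step 4: proof of \eqref{nD}.} Note that $Z^{5/9}=L^{5/3}$. First let
$\nu>\nu_c-L^{1/3}$ and $\lambda=\mu+Z$. By (F1) and Lemma \ref{tf},
$$u_\lambda\le\nu_c^2+CL-cL^2\min\big(1,(t-t_0)^2\big)
\qquad\text{for }r\le8R.$$
For $\nu>\nu_c+C$ there is thus no eigenvalue $\xi_j\le Z$. For the other
such $\nu$ we have $q\le CL^{4/3}$, and $q<0$ for $|t-t_0|\ge CL^{-1/3}$. By
Sturm comparison there are at most $CL^{1/3}$ radial eigenvalues. There are
$O(L^{1/3})$ such channels, each of multiplicity $O(L)$, so their total is
$O(L^{5/3})$.

By Lemma \ref{bs}, the remaining channels contribute at most
$CE'/m+C\sum\nu$. Here the sum is over those $\nu$ that satisfy \eqref{res}
with $E'$ in place of $E$. The values with $b\le L^{-1/6}$ number
$O(L^{2/3})$ and contribute $O(L^{5/3})$. We divide the others into
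$O(\log Z)$ dyadic blocks. In each block we apply Lemma \ref{lattice} to
$f=S(\cdot,\mu)/\pi-\frac12$ and $g=S_\TF/\pi$, using (F2) and
\eqref{slope}.

For $\nu\le\nu_c/2$ take blocks $\nu\asymp\Omega L$, where
$\Omega\ge cL^{-19/100}$. Here
\begin{gather*}
|I|\le C\Omega L,\qquad\beta=CL^{-2/3}\Omega^{-7/3},\\
\delta=C\big(E'(\Omega L)^{-3}+(\Omega L)^{-2/3}\big).
\end{gather*}
With $d_0=L^{1/3}\Omega^{5/3}\ge1$, the block contributes at most
$$CL^{5/3}\Omega^{1/3}+C\big(E'Lm^{-2}+L^{4/3}\big)\log Z .$$

For $\nu>\nu_c/2$ take blocks in which $b\ge L^{-1/6}$ is constant up to a
factor of two. Here
$$|I|\le Cb^2L,\qquad\beta=CL^{-2/3}/b,\qquad\delta=C(E'L^{-3}+L^{-4/9}).$$
With $d_0=L^{1/3}b^{3/2}\ge1$, the block contributes at most
$$CL^{5/3}b^{1/2}+C\big(E'/L+L^{14/9}\big)\log Z .$$
The first terms form geometric series. Since $Lm^{-2}=Z^{-1/5-1/150}$, the
logarithms in the other terms are absorbed, and \eqref{nD} follows.
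\end{proof}

\subsection{Ions}

For small $N/Z$, the mean field changes slowly compared with the Fermi
level. This lets us find a Fermi level with the expected density of states
on all scales.

\begin{lemma}\label{ions}
There is $\kappa_0>0$ with the following property. For $\kappa<\kappa_0$ and
large $Z$, there are an integer $N\in[\kappa Z,2\kappa Z]$ and a
corresponding Fermi level $\mu$ such that $n_\infty(E)\le CZ^{-1/3}E$ for
$0\le E\le Z^{4/3}$.
\end{lemma}
\begin{proof}
In this proof constants are independent of $\kappa$. For $\mu<0$, the
functional $\cE_\rHF(\gamma)-\mu\tr\gamma$ is convex, coercive and weakly
lower semicontinuous on $\cI$. It therefore has a minimizer $\gamma_\mu$,
whose density $\rho_\mu$ is unique and radial. Let $N(\mu)$, $\phi_\mu$ and
$H_\mu$ be its trace, potential and mean-field operator. Then $\gamma_\mu$
minimizes $\tr(H_\mu-\mu)\gamma$ on $\cI$, and $\cE_\rHF$ on $\cI_{N(\mu)}$.
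Adding the first of these variational inequalities for $\mu$ and $\mu'$
gives
\begin{equation}\label{mono}
2D[\rho_\mu-\rho_{\mu'}]\le(\mu-\mu')\big(N(\mu)-N(\mu')\big).
\end{equation}
In particular, $N(\mu)$ is nondecreasing.

Let $E_*=(Z^2/(18\kappa))^{2/3}$. For $\mu\asymp-E_*$, the operator
$-\Delta-Z/r$ has $(1+o(1))Z^3/(12|\mu|^{3/2})$ eigenvalues below $\mu$. This
is $(\frac32+o(1))\kappa Z$ at $\mu=-E_*$. Since
$(Z-N(\mu))/r\le\phi_\mu\le Z/r$, it follows for small $\kappa$ that
$$\kappa Z\le N(\mu)\le2\kappa Z\qquad\text{for }|\mu+E_*|\le E_*/10.$$
We apply the Hardy--Littlewood maximal inequality to the measure $\rd N$. It
gives an absolute constant $A$ and a point $\mu$ with $|\mu+E_*|\le E_*/20$
such that
\begin{equation}\label{max}
N(\mu+s)-N(\mu-s)\le A\kappa Zs/E_*\qquad\text{for }0<s\le E_*/20 .
\end{equation}

Let $\mu'=\mu\pm s$. By Newton's theorem, Schwarz's inequality for $D$,
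\eqref{mono} and \eqref{max},
$$|\phi_\mu-\phi_{\mu'}|\le\big(2D[\rho_\mu-\rho_{\mu'}]/r\big)^{1/2}
\le s\big(A\kappa Z/(E_*r)\big)^{1/2}.$$
Put $V=(1-\tau)\phi_\mu+\tau\phi_{\mu'}$ for $0\le\tau\le1$, and let
$\varepsilon_j(\tau)<0$ be the $j$th eigenvalue of $-\Delta-V$. By the virial
theorem, a corresponding normalized eigenfunction satisfies
$$2|\varepsilon_j|=\langle2V+rV'\rangle\ge(1-4\kappa)Z\langle1/r\rangle
\ge\tfrac12Z\langle1/r\rangle .$$
First-order perturbation theory now gives
$|\partial_\tau\varepsilon_j|\le2s(A\kappa|\varepsilon_j|/E_*)^{1/2}$. For
small $\kappa$, an eigenvalue of $H_\mu$ in $[\mu-s/2,\mu+s/2]$ therefore
moves by less than $s/2$. If its index is $j$, then $N(\mu+s)\ge j$ and
$N(\mu-s)\le j-1$. Hence
$$n_\infty(s/2)\le N(\mu+s)-N(\mu-s)\le A\kappa Zs/E_* .$$
This is the claimed bound, because $E_*\ge40Z^{4/3}$ for small $\kappa$.
Letting $s\to0$ shows that $\mu$ is not an eigenvalue of $H_\mu$. Thus
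$N=N(\mu)$ is an integer.
\end{proof}

\section{Lower bound on the M\"uller energy: square root of the density
matrix}

We return to the general setting of Section \ref{s2}, with the cutoffs
$\chi,\eta$ of Section \ref{s3}.

\begin{lemma}\label{reduction}
Let $1/L\le R\le\infty$ and $Z\le E_1\le Z^{4/3}$. For every
$\gamma\in\cI_N$,
$$E_\HF(N,Z)-\cE_\Mu(\gamma)\le2X[\eta\gamma^{1/2}]
+CZ^{4/3}\int_{[0,E_1]}\frac{\rd n_R(E)}{E+Z^{2/3}}+\frac{CZ^{7/3}}{E_1}.$$
\end{lemma}
\begin{proof}
Put $T=\gamma^{1/2}-P$, so that $\|T\|\le1$, and write $W=W(\gamma)$. We have
$$P^\perp T^2P^\perp=P^\perp\gamma P^\perp,\qquad
PT^2P=P(1-\gamma^{1/2})^2P\le P(1-\gamma)P.$$
This gives the following variant of an inequality of Bach, Barbaroux,
Helffer and Siedentop \cite{BBHS}:
\begin{equation}\label{coercive}
\big\||h|^{1/2}T\big\|_2^2\le W .
\end{equation}
Using $\gamma_0\ge P$ as a trial state, we get $E_\HF\le E_\rHF-X[P]$. By
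\eqref{expand}, $\cE_\Mu(\gamma)\ge E_\rHF+W-X[\gamma^{1/2}]$. Since
$1-\chi(x)^2\chi(y)^2\le\eta(x)^2+\eta(y)^2$, we have
$X[\gamma^{1/2}]\le X[\chi\gamma^{1/2}\chi]+2X[\eta\gamma^{1/2}]$. Expanding
the first term and writing $K=\chi^2K_P\chi^2$, we obtain
\begin{equation}\label{main}
E_\HF-\cE_\Mu(\gamma)\le2X[\eta\gamma^{1/2}]+X[\chi T]+\tr KT-W .
\end{equation}

Let $E_0=AZ^{2/3}$ with a large constant $A$. Let $\Pi_0,\Pi_1,\Pi_2$ be the
spectral projections of $|h|$ for $[0,E_0]$, $(E_0,E_1]$ and $(E_1,\infty)$.
By \eqref{hardy}, Lemma \ref{virial} and \eqref{coercive},
\begin{align*}
X[\chi T]&\le2\|p\chi\Pi_0\|_2\|\chi\Pi_0\|_2
+2\|p\Pi_0^\perp T\|_2\|\Pi_0^\perp T\|_2\\
&\le CZ^{2/3}n_R(E_0)+C(Z^{2/3}W)^{1/2}(W/E_0)^{1/2}.
\end{align*}
We fix $A$ so large that the last term is at most $W/2$.

For the linear term we use $K\ge0$ and $T\le|T|\le3\sum_j\Pi_j|T|\Pi_j$.
Lemma \ref{density} gives $K\le C\chi^4v$, while \eqref{hardy} and Lemma
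\ref{apriori} give $\|K\|_2^2\le CZ^{7/3}$. With Lemma \ref{virial} and
\eqref{coercive} we find
\begin{align*}
\tr K\Pi_0|T|\Pi_0&\le C\|\chi v\Pi_0\|_2\|\chi\Pi_0\|_2
\le CZ^{2/3}n_R(E_0),\\
\tr K\Pi_1|T|\Pi_1&\le C\big\|\chi v\Pi_1|h|^{-1/2}\big\|_2W^{1/2}
\le C\Big(WZ^{4/3}\int_{(E_0,E_1]}\frac{\rd n_R(E)}E\Big)^{1/2},\\
\tr K\Pi_2|T|\Pi_2&\le\|K\|_2\|\Pi_2T\|_2\le C(WZ^{7/3}/E_1)^{1/2}.
\end{align*}
We insert these estimates in \eqref{main} and absorb the factors $W^{1/2}$
in the remaining term $-W/2$.
\end{proof}

\section{Upper bound on the M\"uller energy: a trial density matrix}

\begin{lemma}\label{trial}
For large $Z$ and all integers $N\in[\kappa Z,Z]$,
$$E_\Mu(N,Z)\le E_\HF(N,Z)-cZ\log Z.$$
\end{lemma}
\begin{proof}
In this proof $P$ denotes a Hartree--Fock minimizer. By \cite{LS}, it
projects onto eigenvectors for the $N$ lowest eigenvalues of
$$F=-\Delta-Z/r+\rho_P*r^{-1}-K_P.$$
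Let $\mu\le0$ be the $N$th eigenvalue, with normalized eigenvector $f$ in
the range of $P$. Since $F\ge-\Delta-Z/r$, we have $|\mu|\le CZ^{4/3}$. By
Lemma \ref{apriori}, \eqref{hardy} and H\"older's inequality,
$$\|K_P\|\le CZ^{7/6},\qquad
|\rho_P*r^{-1}(x)-\rho_P*r^{-1}(y)|\le CZ^{7/5}|x-y|^{1/5}.$$
For a small constant $c_1$, the function $V=Z/r-\rho_P*r^{-1}+\mu$ satisfies
$V\asymp Z^{4/3}$ on the shell $\mathcal S=\{c_1\le L|y|\le2c_1\}$.

Fix a normalized spinor $g\in C_c^\infty$ and define
$$g_{k,y}(x)=e^{\ri kx}Z^{3/4}g\big(Z^{1/2}(x-y)\big),\qquad\xi=k^2-V(y).$$
For $y\in\mathcal S$ and $|k|\le CZ^{2/3}$, the preceding bounds give
\begin{equation}\label{quasi}
\|(F-\mu-\xi)g_{k,y}\|\le CZ^{13/10}.
\end{equation}
Let $\mathcal M=\{(k,y):y\in\mathcal S,\ Z^{79/60}\le\xi\le Z^{4/3}\}$ and
$\rd\Omega=(2\pi)^{-3}\rd k\,\rd y$. On $\mathcal M$, the distribution of
$\xi$ under $\rd\Omega$ is comparable to $Z^{-1/3}\rd\xi$.

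By \eqref{quasi}, $\|Pg_{k,y}\|=o(1)$ on $\mathcal M$, and
$\|Pg_{k',y}\|=1-o(1)$ if $k'^2\le V(y)/2$. On $\mathcal M$, \eqref{rep}
therefore gives
\begin{equation}\label{gain}
\begin{aligned}
\langle P^\perp g_{k,y},K_PP^\perp g_{k,y}\rangle
&\ge\frac1{2\pi^2}\int_{k'^2\le V(y)/2}
\frac{(\|Pg_{k',y}\|-\|Pg_{k,y}\|)^2}{|k'-k|^2}\,\rd k'\\
&\ge cZ^{2/3}.
\end{aligned}
\end{equation}
For $0<\theta\le1$ put $\alpha=\theta Z^{2/3}/\xi$ and
$$A=P^\perp\int_{\mathcal M}\alpha\,|g_{k,y}\rangle\langle g_{k,y}|\,
\rd\Omega\;P^\perp .$$
The coherent state transform is a contraction. Hence $\|A\|=o(1)$, and $A^2$
is bounded above by the same expression with $\alpha^2$ in place of
$\alpha$. Since $P^\perp(F-\mu)P^\perp\ge0$, it follows from \eqref{quasi}
and \eqref{gain} that
\begin{gather*}
s:=\tr A^2\le CZ^{-19/60},\qquad\tr(F-\mu)A^2\le C\theta^2Z\log Z,\\
X(P,A)\ge c\theta Z\log Z .
\end{gather*}

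Our trial state is $\gamma=P-s|f\rangle\langle f|+A^2\in\cI_N$. The bilinear
form associated with $\delta\mapsto D[\rho_\delta]-X[\delta]$ is nonnegative
on pairs of nonnegative operators. The quadratic form vanishes at
$|f\rangle\langle f|$. Therefore
$$\cE_\HF(\gamma)\le E_\HF+\tr(F-\mu)A^2+D[\rho_{A^2}].$$
Hardy's inequality and $p^2\le2F+CZ^2$ give
$D[\rho_{A^2}]\le s^{3/2}\|pA\|_2\le CZ$. Finally, $\gamma\ge P/2$ and
$\gamma^{1/2}-\gamma\ge A/2$, so that
$$X[\gamma^{1/2}]-X[\gamma]\ge2X(\gamma,\gamma^{1/2}-\gamma)
\ge\tfrac12X(P,A).$$
Thus $\cE_\Mu(\gamma)\le E_\HF-(c\theta-C\theta^2)Z\log Z+CZ$, and a small
fixed $\theta$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The first inequality is Lemma \ref{trial} with $N=Z$. For the second, apply
Lemma \ref{reduction} to a M\"uller minimizer, with $R=Z^{-6/25}$ and
$E_1=Z^{10/9}$. Lemmas \ref{tf} and \ref{count} and an integration by parts
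give
\begin{align*}
E_\HF(Z)-E_\Mu(Z)&\le CZ^{6/5}
+CZ^{4/3}\big(Z^{\frac59-\frac23}+Z^{-\frac18}\log Z\big)+CZ^{11/9}\\
&\le CZ^{11/9}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The first assertion is Lemma \ref{trial}. For the second, take $N$ and $\mu$
from Lemma \ref{ions}, and apply Lemma \ref{reduction} with $R=\infty$ and
$E_1=Z^{4/3}$. Then $\eta=0$, and the integral is at most $CZ^{-1/3}\log Z$.
Hence $E_\HF(N,Z)-E_\Mu(N,Z)\le CZ\log Z$.
\end{proof}

\end{document}
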